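\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{\indent \sc Theorem}[section]
\newtheorem{prop}[thm]{\indent \sc Proposition}
\newtheorem{cor}[thm]{\indent \sc Corollary}
\newtheorem{lem}[thm]{\indent \sc Lemma}
\newtheorem{defi}[thm]{\indent \sc Definition}
\newtheorem{rem}[thm]{\indent \sc Remark}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
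\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{On the local-global principle for reduced norms over function fields of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field which is not algebraic over a finite field, and let $n\geq 2$ be invertible in $k$.
We construct a division algebra $A$ of degree $n$ over the function field of a threefold over $k$ such that the reduced norms of $A$ have infinite index in the group of elements which are reduced norms at every place.
Thus the global-to-local map for $\SL_{1}(A)$ is not proper, although the one for $\PGL_{1}(A)$ is.
We deduce that properness fails for some simply connected semisimple group over every function field in three variables over $k$.
\end{abstract}

\section{Introduction}

Let $X$ be a normal integral scheme of finite type over $\ZZ$ or over a field, $K$ its function field and $G$ a reductive group over $K$.
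The points of codimension one of $X$ give the global-to-local map
\begin{equation}\label{gl}
\HO^{1}(K, G)\to \prod_{x\in X^{(1)}}\HO^{1}(\widehat{K}_{x}, G),
\end{equation}
where $\widehat{K}_{x}$ is the completion of $K$ at $x$.
This map is called \emph{proper} if its fibers are finite.
The Properness Conjecture (cf. \cite[Conjecture 6.1]{R-R1}) predicts that (\ref{gl}) is proper when $X$ is of finite type over $\ZZ$.
Its geometric form (cf. \cite{R}) predicts the same when $X$ is a variety over a field of characteristic $0$ which satisfies Serre's condition (F), for example over $\mathbb{C}$.

For a central simple $K$-algebra $A$, we have
\begin{equation*}
\HO^{1}(K, \SL_{1}(A))=K^{\times}/\Nrd(A^{\times}).
\end{equation*}
So properness for $\SL_{1}(A)$ says that the Hasse principle for reduced norms holds up to a finite group.
The following cases are known.

\begin{thm}\upshape\label{known}
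\begin{itemize}
\item[(a)] (cf. \cite{R-R2}) If $X$ is a variety over a field of characteristic $0$ which satisfies (F), then (\ref{gl}) is proper for every torus.
\item[(b)] (cf. \cite{C-R-R}, \cite[\S 7]{R-R1}) If $X$ is a model of a two-dimensional global field, and the degree of $A$ is square-free and invertible in $K$, then (\ref{gl}) is proper for $\SL_{1}(A)$.
\item[(c)] (cf. \cite{L} and Lemma \ref{Nrd} (a)) If $X$ is a variety of dimension at most $2$ over an algebraically closed field, then $\HO^{1}(K, \SL_{1}(A))$ is trivial.
\item[(d)] (cf. \cite[\S 7]{R-R1}) If $X$ is a variety of any dimension over an algebraically closed field, and the degree $n$ of $A$ is invertible in $K$, then (\ref{gl}) is proper for $\PGL_{1}(A)$.
\end{itemize}
\end{thm}

In case (d), each fiber embeds into the finite group $\Br(U)[n]$, where $U$ is the smooth locus of $X$.
A. and I.~Rapinchuk point out in \cite[\S 7]{R-R1} that properness does not formally pass from an adjoint group to its simply connected cover, and they single out $\SL_{1}(A)$ as an open case.
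The purpose of this paper is to settle the geometric form of the problem for $\SL_{1}(A)$. The answer is negative in the first dimension which is not covered by (c).

We may impose more local conditions than in (\ref{gl}).
For a finitely generated extension $K/k$, let $V(K)$ be the set of all non-trivial valuations of $K$, of any rank, which are trivial on $k$. Put
\begin{equation*}
\Sha(K, G):=\operatorname{Ker}\Bigl(\HO^{1}(K, G)\to\prod_{v\in V(K)}\HO^{1}(K_{v}, G)\Bigr),
\end{equation*}
where $K_{v}$ is the henselization.
This set lies in the kernel of (\ref{gl}) for every normal model $X$ of $K/k$.

In \S\ref{Smain}, we prove the following:

\begin{thm}\upshape(Theorem \ref{main})\label{Intmain}
Let $k$ be an algebraically closed field which is not algebraic over a finite field, and $n\geq 2$ an integer which is invertible in $k$.
Then there are a finitely generated extension $K/k$ of transcendence degree $3$ and a cyclic division algebra $A$ of degree $n$ over $K$ such that
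\begin{equation*}
\Sha(K, \SL_{1}(A))
=\Bigl(K^{\times}\cap\bigcap_{v\in V(K)}\Nrd\bigl((A\otimes_{K}K_{v})^{\times}\bigr)\Bigr)\Big/\Nrd(A^{\times})
\end{equation*}
is infinite.
\end{thm}

For instance, $k$ may be $\mathbb{C}$ or $\overline{\mathbb{Q}}$, and $A$ may be a quaternion algebra.
By Theorem \ref{known} (d), it follows that properness is not invariant under isogeny.

The field $K$ is the function field of a product $\mathcal{E}\times E$ of two elliptic curves over the function field of a curve $B$, where $E$ is constant.
The algebra $A$ splits on the fibers over infinitely many points $t_{i}\in B$ at which $\mathcal{E}$ becomes isogenous to $E$.
Hence a function $f_{i}$ on $B$ with divisor $(t_{i})-(t_{i_{0}})$ modulo $n$ is a reduced norm at every place.
The work lies in showing that the $f_{i}$ give infinitely many global classes.
This is prepared in \S\ref{Saux} by means of two places of a global subfield of $k$.
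Ramification at the first place shows that no open subgroup of the Galois group fixes all the $f_{i}$ modulo $n$-th powers.
Valuations above the second place show that this remains so modulo reduced norms.

The closest earlier results concern the third unramified cohomology, to which $\Sha(K, \SL_{1}(A))$ maps by $f\mapsto [A]\cup (f)$.
This group can be infinite, by the examples of infinite Chow groups modulo a prime due to Schoen \cite{Sch2}, Totaro \cite{T} and Scavia \cite{Sca}, which rest on a theorem of Bloch and Esnault \cite{B-E}.
Those results do not provide infinitely many classes divisible by one fixed Brauer class, which is what Theorem \ref{Intmain} requires, and we do not use them.
However, three of our ideas have their origin in this circle of work.
The use of special fibers in a family of products of elliptic curves is due to Schoen \cite{Sch1}, \cite{Sch2}.
The combination of non-vanishing at one valuation with the irreducibility of a Galois representation is due to Bloch and Esnault \cite{B-E}.
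Gabber used degeneration to detect cup products of unramified characters of elliptic curves in the appendix to \cite{CT}.

In \S\ref{Scor}, we pass to other fields and other groups.

\begin{cor}\upshape(Corollary \ref{every} and Corollary \ref{typeC})
Let $k$ be as in Theorem \ref{Intmain}.
\begin{itemize}
\item[(i)] Over every finitely generated extension $K_{1}/k$ of transcendence degree $3$, there is a simply connected semisimple group $G$ with $\Sha(K_{1}, G)$ infinite. The same holds if $k$ is real closed.
\item[(ii)] If $\operatorname{char}(k)\neq 2$, then for every $m\geq 1$ there is a simply connected absolutely almost simple group $G$ of type $C_{m}$, over a function field $K$ in three variables over $k$, with $\Sha(K, G)$ infinite.
\end{itemize}
\end{cor}

We do not decide the Properness Conjecture over fields which are finitely generated over the prime field. See Remark \ref{limits}.

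\subsection*{Notations}
Valuations are written additively.
For a valuation $v$ of a field $K$, we denote by $\mathcal{O}_{v}$, $\Gamma_{v}$, $\kappa(v)$ and $K_{v}$ the valuation ring, the value group, the residue field and the henselization.
For a place $\fp$ of a global field $F$, the symbol $F_{\fp}$ denotes the completion.
For a smooth projective curve $C$ over an algebraically closed field, $\Div(C)$ is its group of divisors.
For a commutative group or group scheme $M$, $M[n]$ is the kernel of multiplication by $n$.
The cohomology of schemes is \'{e}tale cohomology.

\section{Preliminary}\label{Sprel}
This section collects the standard facts which we need.

\subsection{Reduced norms over valued fields}
Let $v$ be a valuation of a field $K$ and $M/K$ a finite extension.
Then $M\otimes_{K}K_{v}=\prod_{v'}M_{v'}$, where $v'$ runs through the extensions of $v$ to $M$. So we have
\begin{equation}\label{normval}
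[M:K]=\sum_{v'}[M_{v'}:K_{v}]
\quad\textrm{and}\quad
v(N_{M/K}(y))=\sum_{v'}[M_{v'}:K_{v}]\,v'(y)
\end{equation}
for $y\in M^{\times}$. By Ostrowski's lemma (cf. \cite[Appendix A]{T-W}),
\begin{equation}\label{Ost}
(\Gamma_{v'}:\Gamma_{v})\cdot[\kappa(v'):\kappa(v)]
\quad\textrm{divides}\quad
[M_{v'}:K_{v}].
\end{equation}

\begin{lem}\upshape\label{Nrd}
Let $\mathcal{A}$ be an Azumaya algebra of degree $n$ over $\mathcal{O}_{v}$.
Put $A=\mathcal{A}\otimes K$, $A_{v}=\mathcal{A}\otimes K_{v}$ and $\overline{A}=\mathcal{A}\otimes\kappa(v)$.
\begin{itemize}
\item[(a)] Over a field of transcendence degree at most $2$ over an algebraically closed field, the reduced norm of every central simple algebra is surjective.
If $\kappa(v)$ is such a field, then $\mathcal{O}_{v}^{\times}\subset\Nrd(A_{v}^{\times})$.
\item[(b)] If $\overline{A}$ is split, then $\Nrd(A_{v}^{\times})=K_{v}^{\times}$.
\item[(c)] If $\overline{A}$ is a division algebra, then $A$ is a division algebra and
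$v(\Nrd(A^{\times}))\subset n\Gamma_{v}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For the first assertion, it is enough to consider a division algebra, say of degree $d$.
The field is $C_{2}$ by \cite{L}. So, for $c\neq 0$, the form $\Nrd(x)-cz^{d}$ in $d^{2}+1$ variables has a non-trivial zero, and necessarily $z\neq 0$ there.
The second assertion follows by Hensel's lemma, because $\Nrd:\operatorname{GL}_{1}(\mathcal{A})\to\mathbb{G}_{m}$ is smooth.

(b) An Azumaya algebra over a henselian local ring is split if its residue algebra is split.

(c) Let $M/K$ be a finite extension which splits $A$.
The Severi--Brauer scheme of $\mathcal{A}$ is proper, so $\kappa(v')$ splits $\overline{A}$ for every extension $v'$ of $v$ to $M$.
Hence $n$ divides $[\kappa(v'):\kappa(v)]$.
By (\ref{normval}) and (\ref{Ost}), $n$ divides $[M:K]$ and $v(N_{M/K}(M^{\times}))\subset n\Gamma_{v}$.
The first fact shows that $A$ is a division algebra.
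Every element of $A^{\times}$ lies in a maximal subfield $M$, on which $\Nrd$ agrees with $N_{M/K}$. So the second fact gives the inclusion.
\end{proof}

\begin{rem}\upshape\label{Gauss}
Let $\mathcal{S}$ be an integral smooth $\mathcal{O}_{v}$-scheme with irreducible closed fiber.
Then the local ring of $\mathcal{S}$ at the generic point of the closed fiber is a valuation ring with value group $\Gamma_{v}$.
For an affine space this is the Gauss valuation. In general, the local ring is a localization of an \'{e}tale algebra over the ring of a Gauss valuation.
\end{rem}

\subsection{Azumaya algebras on a product of elliptic curves}\label{Saz}
Let $\Lambda$ be a local domain in which $n$ is invertible, with a fixed primitive $n$-th root of unity $\zeta$. We use $\zeta$ to identify $\mu_{n}$ with $\ZZ/n$.
Let $E$ be an elliptic curve over $\Lambda$, and write
$\langle\;,\;\rangle: E[n]\times E[n]\to\ZZ/n$ for the Weil pairing.
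The morphism $[n]:E\to E$ is an $E[n]$-torsor. For $P\in E[n](\Lambda)$, its push-out by $\langle -,P\rangle$ is a $\ZZ/n$-torsor
\begin{equation*}
\chi_{P}\in\HO^{1}(E,\ZZ/n).
\end{equation*}

\begin{defi}\upshape\label{defA}
Let $E'$, $E$ be elliptic curves over $\Lambda$, and let $Q\in E'[n](\Lambda)$ and $P\in E[n](\Lambda)$.
We denote by $\mathcal{A}(Q,P)$ the cyclic algebra on $E'\times_{\Lambda}E$ attached to the pull-backs of $\chi_{Q}$ and $\chi_{P}$.
\end{defi}

This is an Azumaya algebra of degree $n$, and its formation commutes with base change.
Up to a sign convention, its Brauer class is the image of $\chi_{Q}\cup\chi_{P}$.

\begin{lem}\upshape(cf. \cite[\S 3]{S-Z})\label{BrEE}
Suppose that $\Lambda$ is an algebraically closed field and that $P$ and $Q$ have order $n$.
\begin{itemize}
\item[(a)] If there is a homomorphism $\psi:E\to E'$ such that $\psi(P)=0$ and $\psi(E[n])$ is generated by $Q$, then the class of $\mathcal{A}(Q,P)$ in $\Br(E'\times E)$ is zero.
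\item[(b)] If $E$ and $E'$ are not isogenous, then the generic fiber of $\mathcal{A}(Q,P)$ is a division algebra.
\end{itemize}
\end{lem}
\begin{proof}
The K\"{u}nneth summand $\HO^{1}(E',\ZZ/n)\otimes\HO^{1}(E,\ZZ/n)$ of $\HO^{2}(E'\times E,\ZZ/n)$ is the group of bilinear forms on $E'[n]\times E[n]$.
We identify it with $\Hom(E[n],E'[n])$ by the Weil pairing of $E'$.
Up to sign, $\chi_{Q}\cup\chi_{P}$ then becomes the homomorphism
\begin{equation*}
\theta: T\mapsto\langle T,P\rangle\, Q,
\end{equation*}
which has order $n$.
By the Kummer sequence, the kernel of the map from $\HO^{2}(E'\times E,\ZZ/n)$ to the Brauer group is the image of
\begin{equation*}
\Pic(E'\times E)=\Pic(E')\oplus\Pic(E)\oplus\Hom(E,E').
\end{equation*}
The first two summands map to the other two K\"{u}nneth summands. The third maps to $\Hom(E[n],E'[n])$ by restriction, up to sign.

In case (a), both $\theta$ and $\psi$ induce isomorphisms from $E[n]/\ZZ P$ to $\ZZ Q$. So $\theta$ is the restriction of a multiple of $\psi$.
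In case (b), the Brauer class has order $n$.
Since $\Br(E'\times E)$ injects into the Brauer group of the function field, the generic fiber has period $n$ and degree $n$.
\end{proof}

We also use the following form of the good reduction criterion.

\begin{lem}\upshape\label{good}
Let $v$ be a valuation of a field $K$, and $N\geq 3$ an integer invertible in $\mathcal{O}_{v}$.
Let $E$ be an elliptic curve over $K$ with $j(E)\in\mathcal{O}_{v}$, all of whose $N$-torsion points are $K$-rational.
Then $E$ extends to an elliptic curve over $\mathcal{O}_{v}$ with constant $N$-torsion.
\end{lem}
\begin{proof}
The fine moduli scheme of elliptic curves with full level $N$ structure is finite over the $j$-line over $\ZZ[1/N]$ (\cite[Corollary 4.7.2 and \S 8.2]{K-M}), and $\mathcal{O}_{v}$ is integrally closed.
\end{proof}

\subsection{The Tate curve and tame radicals}\label{STate}
Let $M$ be a local field with valuation $v$, and let $q\in M^{\times}$ with $v(q)>0$.
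We recall from \cite[Chapter V]{Si} that the Tate curve
\begin{equation*}
\operatorname{Tate}(q):\ Y^{2}+XY=X^{3}+a_{4}(q)X+a_{6}(q)
\end{equation*}
has group of points $M^{\times}/q^{\ZZ}$ and invariant $J(q)=q^{-1}+744+\cdots$, where $J$ is a Laurent series with integer coefficients.
The units of $M$ correspond to the points with non-singular reduction.
The point with parameter $z\notin q^{\ZZ}$ satisfies
\begin{equation}\label{series}
2Y+X=\sum_{m\in\ZZ}\frac{q^{m}z(1+q^{m}z)}{(1-q^{m}z)^{3}}.
\end{equation}
An elliptic curve over $M$ whose invariant has negative valuation is isomorphic over $\overline{M}$ to $\operatorname{Tate}(q)$ for a unique $q\in M^{\times}$ with $v(q)>0$.
The isomorphism is defined over $M$ if the reduction is split multiplicative.

\begin{lem}\upshape\label{tame}
Let $z\in\overline{M}$ satisfy $z^{m}\in M^{\times}$, where $m$ is prime to the residue characteristic. Then
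\begin{equation*}
v(M(z)^{\times})=v(M^{\times})+\ZZ v(z).
\end{equation*}
\end{lem}
\begin{proof}
Let $d$ be the order of $v(z)$ modulo $v(M^{\times})$. It divides $m$.
Write $z^{d}=c\eta$ with $c\in M^{\times}$ and $v(\eta)=0$.
Since $\eta^{m/d}$ is a unit of $M$, the extension $M(\eta)/M$ is unramified.
As $[M(z):M(\eta)]\leq d$, the ramification index of $M(z)/M$ is at most $d$.
\end{proof}

\section{Functions on an auxiliary elliptic curve}\label{Saux}

In this section, we construct an elliptic curve $C$ and a subgroup $\mathcal{U}\subset k(C)^{\times}$. We then give a criterion for a sequence of functions to have infinite image modulo $\mathcal{U}$ (Theorem \ref{criterion}).

Let $k$ and $n$ be as in Theorem \ref{Intmain}, and let $\ell$ be a prime divisor of $n$.
Put $R=\ZZ$ if $\operatorname{char}(k)=0$. If $\operatorname{char}(k)=p>0$, put $R=\mathbb{F}_{p}[\tau]$ for some $\tau\in k$ which is transcendental over $\mathbb{F}_{p}$.
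Let $F$ be the fraction field of $R$ and $\overline{F}$ its algebraic closure in $k$.
Every $F$-automorphism of $\overline{F}$ extends to $k$.

We fix two distinct maximal ideals $\fp$, $\fq$ of $R$ which do not contain $n$, and an embedding of $\overline{F}$ into an algebraic closure of $F_{\fp}$. We write $v_{\fp}$ for the valuation of this algebraic closure.

\begin{lem}\upshape\label{curve}
There is a non-zero element $a\in\fp\fq$ such that the elliptic curve
\begin{equation}\label{eqC}
C:\ y^{2}+xy=x^{3}+a
\end{equation}
has no subgroup of order $\ell$ which is stable under $\Aut(k/F)$.
\end{lem}
\begin{proof}
The equation has $c_{4}=1$ and discriminant $-a(1+432a)$, which is non-zero for all non-zero $a\in\fp\fq$.
Let $\varpi$ generate $\fp\fq$, and first take $a=\varpi z$ with an indeterminate $z$.
The invariant $j=-1/(a(1+432a))$ satisfies $[F(z):F(j)]\leq 2$.
The modular curve $Y_{0}(\ell)_{F}$ is integral and has degree $\ell+1\geq 3$ over the $j$-line (cf. \cite{K-M}).
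So the finite \'{e}tale $F(z)$-scheme of subgroups of order $\ell$ has no rational point.
By Hilbert's irreducibility theorem for the ring $R$ (cf. \cite[\S 13.3]{F-J}), this remains true for infinitely many specializations of $z$ in $R$.
\end{proof}

We fix such a curve $C$ over $F$, with origin $O$. It has split multiplicative reduction at $\fp$ and at $\fq$.

Let $v$ be any valuation of $k$ which extends the $\fq$-adic valuation of $F$.
Let $\mathcal{C}$ be the smooth locus of the projective model (\ref{eqC}) over $\mathcal{O}_{v}$.
It is a group scheme (\cite[IV, Theorem 5.3]{Si}).
Its closed fiber is the smooth locus of the cubic $y(y+x)=x^{3}$, which we identify with $\mathbb{G}_{m}$ by the coordinate $u=y/(y+x)$.
By Remark \ref{Gauss}, every $f\in k(C)^{\times}$ can be written as $f=cf_{1}$, where $c\in k^{\times}$ and $f_{1}$ has a non-zero reduction $\overline{f_{1}}\in\kappa(v)(u)$.

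\begin{defi}\upshape\label{slope}
With this notation, we put
\begin{equation*}
s_{v}(f):=\operatorname{ord}_{u=0}(\overline{f_{1}})\in\ZZ
\quad\textrm{and}\quad
w_{v}(f):=(v(c), s_{v}(f))\in\Gamma_{v}\times\ZZ.
\end{equation*}
Moreover, we define
\begin{equation*}
\mathcal{U}:=\{f\in k(C)^{\times}\mid s_{v}(f)\in\ell\ZZ\textrm{ for every valuation $v$ of $k$ above }\fq\}.
\end{equation*}
\end{defi}

The map $s_{v}$ is a well-defined homomorphism.
For the lexicographic order on $\Gamma_{v}\times\ZZ$, the map $w_{v}$ is a valuation of $k(C)$ which extends $v$ and has residue field $\kappa(v)$.
The subgroup $\mathcal{U}$ contains $k(C)^{\times\ell}$.
It is stable under $\Aut(k/F)$, because $s_{v\circ\sigma^{-1}}(\sigma f)=s_{v}(f)$.

For $T\in C[\ell](k)$, let $g_{T}\in k(C)^{\times}$ be a function with divisor $\ell(T)-\ell(O)$.
The map $T\mapsto g_{T}$ is an $\Aut(k/F)$-equivariant homomorphism to $k(C)^{\times}/k(C)^{\times\ell}$.
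If $\dv(g)=\ell D$ for a divisor $D$ whose sum on $C$ is $T$, then $T\in C[\ell](k)$ and $g\in g_{T}\,k(C)^{\times\ell}$.

\begin{prop}\upshape\label{gT}
If $T\neq O$, then $g_{T}\notin\mathcal{U}$.
\end{prop}
\begin{proof}
The points $T$ with $g_{T}\in\mathcal{U}$ form an $\Aut(k/F)$-stable subgroup of $C[\ell](k)$.
By Lemma \ref{curve}, it is enough to show that this subgroup is proper.
So we fix $v$ above $\fq$, and look for a function $g$ with $\dv(g)\in\ell\Div(C_{k})$ and $s_{v}(g)\notin\ell\ZZ$.

Let $\xi\in k$ be a primitive $\ell$-th root of unity. Its reduction $\overline{\xi}$ is again primitive.
The group scheme $\mathcal{C}[\ell]$ is \'{e}tale over the henselian ring $\mathcal{O}_{v}$.
Hence it has a section $T_{0}$ which reduces to $u=\overline{\xi}$.
The covering $[\ell]:C_{k}\to C_{k}$ is Galois with group $C[\ell](k)$.
By Kummer theory, there is an $h\in k(C)^{\times}$ which is an eigenvector for all translations by $C[\ell](k)$, with eigenvalue $\xi$ for $T_{0}$.
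Then $h^{\ell}=[\ell]^{*}g$ for some $g\in k(C)^{\times}$, and $\dv(g)$ is divisible by $\ell$ because $[\ell]$ is unramified.

After scaling, we may assume that $h$ has a non-zero reduction $\overline{h}$.
Translation by $T_{0}$ is an automorphism of $\mathcal{C}$, so
$\overline{h}(\overline{\xi}u)=\overline{\xi}\,\overline{h}(u)$.
This gives $s_{v}(h)\equiv 1 \bmod \ell$.
The endomorphism $[\ell]$ of $\mathcal{C}$ induces $u\mapsto u^{\ell}$ on the closed fiber. Therefore
\begin{equation*}
\ell s_{v}(h)=s_{v}([\ell]^{*}g)=\ell s_{v}(g),
\end{equation*}
and $s_{v}(g)\equiv 1\bmod\ell$.
\end{proof}

Next we turn to the place $\fp$.

\begin{lem}\upshape\label{divisible}
Let $M$ be a finite extension of $F_{\fp}$, and let $e\in\ell C(M)$ be a point with
$0<v_{\fp}(x(e))<v_{\fp}(a)/2$. Then
\begin{equation*}
v_{\fp}(x(e))\in\ell v_{\fp}(M^{\times})+\ZZ v_{\fp}(a).
\end{equation*}
\end{lem}
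\begin{proof}
Over $F_{\fp}$, we have $C\simeq\operatorname{Tate}(q_{C})$ with $v_{\fp}(q_{C})=v_{\fp}(a)$.
Both Weierstrass equations are minimal.
So the isomorphism preserves the set of points with non-singular reduction, and it identifies $2y+x$ with a unit multiple of $2Y+X$.

Let $z\in M^{\times}$ be a parameter of $e$ with $|v_{\fp}(z)|\leq v_{\fp}(a)/2$.
The point $e$ reduces to the node, so $v_{\fp}(z)\neq 0$.
By (\ref{series}), the valuation of $2Y+X$ at $e$ is $|v_{\fp}(z)|$ if $|v_{\fp}(z)|<v_{\fp}(a)/2$, and is at least $v_{\fp}(a)/2$ otherwise.
On the other hand, the identity
\begin{equation*}
(2y+x)^{2}=x^{2}+4x^{3}+4a
\end{equation*}
shows that $2y+x$ and $x$ have the same valuation at $e$.
Hence $v_{\fp}(x(e))=\pm v_{\fp}(z)$.
Since $e\in\ell C(M)$, we have $z\in M^{\times\ell}q_{C}^{\ZZ}$, and the assertion follows.
\end{proof}

\begin{thm}\upshape\label{criterion}
Let $q\in F_{\fp}^{\times}$ with $v_{\fp}(q)>0$, and let $I$ be an infinite set of positive integers.
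For $i\in I$, let $q_{i}$ be an $n\ell^{i}$-th root of $q$, and let $e_{i}\in C(\overline{F})$ be a point with
\begin{equation}\label{hyp}
x(e_{i})\in F_{\fp}(q_{i})
\quad\textrm{and}\quad
v_{\fp}(x(e_{i}))=v_{\fp}(q_{i}).
\end{equation}
Let $e\in C(\overline{F})$, and let $\varphi_{i}\in\overline{F}(C)^{\times}$ be functions with
\begin{equation*}
\dv(\varphi_{i})\equiv(e_{i})-(e)\bmod\ell\Div(C_{\overline{F}}).
\end{equation*}
Then the image of $\{\varphi_{i}\mid i\in I\}$ in $k(C)^{\times}/\mathcal{U}$ is infinite.
\end{thm}
\begin{proof}
Assume that the image is finite.
Then it is represented by finitely many of the $\varphi_{i}$.
Let $L\subset\overline{F}$ be a finite extension of $F$ over which these are defined, and such that $e\in\ell C(L)$.
Since $\mathcal{U}$ is stable under $\Aut(k/F)$, we have
\begin{equation}\label{fixed}
\varphi_{i}/\sigma\varphi_{i}\in\mathcal{U}
\quad\textrm{for all }i\in I\textrm{ and all }\sigma\in\Aut(k/L).
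\end{equation}

First we show that $e_{i}\in\ell C(L(e_{i}))$ for all $i\in I$.
Write
\begin{equation*}
\dv(\varphi_{i})=(e_{i})-(e)-\ell D_{i},
\end{equation*}
and let $d_{i}\in C(\overline{F})$ be the sum of $D_{i}$. Then $\ell d_{i}=e_{i}-e$.
For $\sigma\in\Aut(k/L(e_{i}))$, the divisor of $\varphi_{i}/\sigma\varphi_{i}$ is $\ell(\sigma D_{i}-D_{i})$.
So this function agrees with $g_{T}$ modulo $\ell$-th powers, where $T=\sigma d_{i}-d_{i}$.
By (\ref{fixed}) and Proposition \ref{gT}, we get $\sigma d_{i}=d_{i}$.
The point $d_{i}$ is separable over $L(e_{i})$, because $[\ell]$ is \'{e}tale.
Hence $d_{i}\in C(L(e_{i}))$, and the claim follows.

Next we show that the claim fails for large $i$. Put $M=LF_{\fp}$. The numbers
\begin{equation*}
\epsilon_{i}:=v_{\fp}(q_{i})=v_{\fp}(q)/(n\ell^{i})
\end{equation*}
satisfy $0<\epsilon_{i}<v_{\fp}(a)/2$ for large $i$.
The value of $y/x$ at $e_{i}$ is a root of
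\begin{equation*}
Z^{2}+Z=x(e_{i})+a/x(e_{i})^{2}.
\end{equation*}
For large $i$, the right side has positive valuation, so $e_{i}\in C(F_{\fp}(q_{i}))$ by Hensel's lemma.
The claim then gives $e_{i}\in\ell C(M(q_{i}))$.
By Lemma \ref{divisible} and Lemma \ref{tame}, we obtain
\begin{equation*}
\epsilon_{i}\in v_{\fp}(M^{\times})+\ell\ZZ\epsilon_{i}.
\end{equation*}
Thus $(1-\ell m_{i})\epsilon_{i}$ lies in the fixed cyclic group $v_{\fp}(M^{\times})\subset\mathbb{Q}$ for some $m_{i}\in\ZZ$.
This is impossible for large $i$, since the $\ell$-adic valuation of $(1-\ell m_{i})\epsilon_{i}$ tends to $-\infty$.
\end{proof}

\section{The infinitude of the Tate--Shafarevich set of $\SL_{1}(A)$}\label{Smain}

In this section, we construct $K$ and $A$, and we prove Theorem \ref{Intmain}.
We keep the notation of \S\ref{Saux} and fix a primitive $n$-th root of unity $\zeta\in\overline{F}$.

Over a finite prime field there exist both an ordinary and a supersingular elliptic curve (\cite[Theorem 4.1]{W}).
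So, by weak approximation, we can choose $j_{E}, j_{*}\in F$ such that
\begin{itemize}
\item[(1)] $v_{\fp}(j_{E})<0$ and $v_{\fp}(j_{*})\geq 0$;
\item[(2)] $j_{E}$ and $j_{*}$ are integral at $\fq$, the reduction of $j_{E}$ is ordinary, and the reduction of $j_{*}$ is supersingular.
\end{itemize}
Let $\beta$ be a generator of $\fq$. We consider the non-constant function
\begin{equation}\label{defj}
j:=j_{*}+\beta/x\in F(C).
\end{equation}

Let $E$ be an elliptic curve over $\overline{F}$ with invariant $j_{E}$.
Over the algebraic closure of $F_{\fp}$, we identify $E$ with $\operatorname{Tate}(q)$, where $q\in F_{\fp}^{\times}$.
Choose $q_{0},q_{1},\ldots$ with $q_{0}^{n}=q$ and $q_{i+1}^{\ell}=q_{i}$. These are parameters of torsion points, which therefore belong to $E(\overline{F})$.
Let $P$ be the point with parameter $q_{0}$. It has order $n$.
For $i\geq 1$, let
\begin{equation*}
\psi_{i}:E\to E_{i}
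\end{equation*}
be the quotient by the cyclic subgroup of order $n\ell^{i}$ generated by the point with parameter $q_{i}$.
The kernel of $\psi_{i}$ on $E[n]$ is $\ZZ P$. So $\psi_{i}(E[n])$ is cyclic of order $n$.

The curve $E_{i}$ is defined over $\overline{F}$ and has invariant $J(q_{i})$, whose valuation is $-v_{\fp}(q_{i})<0$.
So we can choose a point $e_{i}\in C(\overline{F})$ with
\begin{equation*}
x(e_{i})=\beta/(J(q_{i})-j_{*}).
\end{equation*}
The function $j$ takes the value $j(E_{i})$ at $e_{i}$.
Since $v_{\fp}(\beta)=0$ and $v_{\fp}(j_{*})\geq 0$, the points $e_{i}$ satisfy (\ref{hyp}).

Take an elliptic curve over $\overline{F}(C)$ with invariant $j$, and adjoin the coordinates of its $n^{2}$-torsion points to $\overline{F}(C)$.
The resulting field is the function field of a smooth projective curve $B$ over $\overline{F}$, with a finite separable morphism
\begin{equation*}
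\pi:B\to C.
\end{equation*}
Let $\mathcal{E}$ be the elliptic curve over $\overline{F}(B)$ so obtained.
For $i\geq 1$, choose $t_{i}\in B(\overline{F})$ with $\pi(t_{i})=e_{i}$.
By Lemma \ref{good}, $\mathcal{E}$ has good reduction at $t_{i}$.
Its fiber there has invariant $j(E_{i})$, and we identify it with $E_{i}$.
Reduction is a bijection from $\mathcal{E}[n](\overline{F}(B))$ to $E_{i}[n](\overline{F})$.

Since $\mathcal{E}[n](\overline{F}(B))$ is finite, there are one point $Q\in\mathcal{E}(\overline{F}(B))$ of order $n$ and an infinite set $I$ of positive integers such that
\begin{equation}\label{Qgen}
\textrm{the reduction of $Q$ at $t_{i}$ generates }\psi_{i}(E[n])\textrm{ for all }i\in I.
\end{equation}

\begin{defi}\upshape
Let $S$ be the abelian surface $\mathcal{E}\times E$ over $k(B)$, and $K$ its function field.
Let $A$ be the generic fiber of the algebra $\mathcal{A}(Q,P)$ on $S$ (Definition \ref{defA}).
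\end{defi}

The field $K$ has transcendence degree $3$ over $k$, and $A$ is a cyclic algebra of degree $n$.
Fix $i_{0}\in I$.
The group $\Pic^{0}(B)$ is divisible, because $\overline{F}$ is algebraically closed. So for each $i\in I$ there is an $f_{i}\in\overline{F}(B)^{\times}$ with
\begin{equation}\label{divf}
\dv(f_{i})\equiv(t_{i})-(t_{i_{0}})\bmod n\Div(B).
\end{equation}

\begin{prop}\upshape\label{local}
For all $i\in I$ and $v\in V(K)$, we have
$f_{i}\in\Nrd((A\otimes_{K}K_{v})^{\times})$.
\end{prop}
\begin{proof}
Suppose first that $v$ is trivial on $k(B)$.
Since $S$ is proper over $k(B)$, its generic point extends to a morphism $\spec(\mathcal{O}_{v})\to S$.
So $A$ extends to an Azumaya algebra over $\mathcal{O}_{v}$.
As $v$ is non-trivial, $\kappa(v)$ has transcendence degree at most $2$ over $k$.
The function $f_{i}$ is a unit at $v$, and Lemma \ref{Nrd} (a) applies.

In the remaining cases, $\mathcal{O}_{v}\cap k(B)$ is the local ring $\mathcal{O}_{t}$ of a point $t\in B(k)$.

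Suppose that $t\notin\{t_{i},t_{i_{0}}\}$.
By (\ref{divf}), the order of $f_{i}$ at $t$ is divisible by $n$.
Since $k$ is algebraically closed, $f_{i}$ is an $n$-th power in the henselization of $k(B)$ at $t$.
Hence it is an $n$-th power in $K_{v}$, and so it is the reduced norm of a scalar.

Suppose that $t=t_{m}$ with $m\in\{i,i_{0}\}$.
By Lemma \ref{good}, $S$ extends to a product $\mathcal{S}$ of elliptic curves over $\mathcal{O}_{t}$, and $\mathcal{A}(Q,P)$ extends to $\mathcal{S}$.
On the closed fiber $(E_{m}\times E)_{k}$, its Brauer class is zero by (\ref{Qgen}) and Lemma \ref{BrEE} (a).
By properness, the generic point of $S$ extends to an $\mathcal{O}_{t}$-morphism $\spec(\mathcal{O}_{v})\to\mathcal{S}$, which sends the closed point into the closed fiber.
So $A$ extends to an Azumaya algebra over $\mathcal{O}_{v}$ with split residue algebra, and Lemma \ref{Nrd} (b) applies.
\end{proof}

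\begin{prop}\upshape\label{global}
The algebra $A$ is a division algebra, and
\begin{equation*}
N_{k(B)/k(C)}\bigl(k(B)^{\times}\cap\Nrd(A^{\times})\bigr)\subset\mathcal{U}.
\end{equation*}
\end{prop}
\begin{proof}
Let $v$ be a valuation of $k$ above $\fq$, and let $w=w_{v}$ be the valuation of $k(C)$ in Definition \ref{slope}.
The function $x$ has a non-zero reduction, so the first coordinate of $w(\beta/x)$ is $v(\beta)>0$.
By (\ref{defj}), we have
\begin{equation}\label{close}
w(j-j_{*})>0.
\end{equation}

Let $w'$ be any extension of $w$ to $k(B)$. Its residue field is the algebraically closed field $\kappa(v)$.
By (\ref{close}), condition (2) and Lemma \ref{good}, both $\mathcal{E}$ and $E$ extend to elliptic curves over $\mathcal{O}_{w'}$.
The reduction of $\mathcal{E}$ is supersingular and the reduction of $E$ is ordinary. So these reductions are not isogenous.
The points $Q$ and $P$ extend to sections whose reductions have order $n$.

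Let $\mathcal{S}$ be the product of the two elliptic curves over $\mathcal{O}_{w'}$.
Let $W$ be the valuation of $K$ given by the generic point of its closed fiber. It extends $w'$, and $\Gamma_{W}=\Gamma_{w'}$ by Remark \ref{Gauss}.
The algebra $\mathcal{A}(Q,P)$ on $\mathcal{S}$ gives an Azumaya model of $A$ over $\mathcal{O}_{W}$.
Its residue algebra is a division algebra by Lemma \ref{BrEE} (b).
By Lemma \ref{Nrd} (c), $A$ is a division algebra, and
\begin{equation*}
w'(f)\in n\Gamma_{w'}
\quad\textrm{for all }f\in k(B)^{\times}\cap\Nrd(A^{\times}).
\end{equation*}

This holds for every extension $w'$ of $w$. So (\ref{normval}) and (\ref{Ost}) give
\begin{equation*}
w(N_{k(B)/k(C)}(f))\in n\Gamma_{w}=n(\Gamma_{v}\times\ZZ).
\end{equation*}
The second coordinate shows that $s_{v}(N_{k(B)/k(C)}(f))$ is divisible by $n$, and hence by $\ell$.
Since $v$ was arbitrary, the norm lies in $\mathcal{U}$.
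\end{proof}

\begin{thm}\upshape\label{main}
The functions $f_{i}$ $(i\in I)$ represent infinitely many elements of $\Sha(K,\SL_{1}(A))$.
\end{thm}
\begin{proof}
The classes of the $f_{i}$ lie in $\Sha(K,\SL_{1}(A))$ by Proposition \ref{local}.
Put $\varphi_{i}=N_{\overline{F}(B)/\overline{F}(C)}(f_{i})$. By (\ref{divf}), we have
\begin{equation*}
\dv(\varphi_{i})=\pi_{*}\dv(f_{i})\equiv(e_{i})-(e_{i_{0}})\bmod\ell\Div(C_{\overline{F}}).
\end{equation*}
So the $\varphi_{i}$ have infinite image in $k(C)^{\times}/\mathcal{U}$ by Theorem \ref{criterion}.
If $f_{i}/f_{m}\in\Nrd(A^{\times})$, then $\varphi_{i}/\varphi_{m}\in\mathcal{U}$ by Proposition \ref{global}.
Hence the $f_{i}$ have infinite image in $K^{\times}/\Nrd(A^{\times})$.
\end{proof}

\section{Other fields and other groups}\label{Scor}

In this section, we first show that every function field in three variables carries a counterexample, provided that the group is not required to be absolutely almost simple.

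\begin{cor}\upshape\label{every}
Let $k$ be either an algebraically closed field which is not algebraic over a finite field, or a real closed field.
Let $K_{1}/k$ be a finitely generated extension of transcendence degree $3$, and $\ell\neq\operatorname{char}(k)$ a prime.
Then there are a finite separable extension $K'/K_{1}$ and a central division $K'$-algebra $A'$ of degree $\ell$ such that
\begin{equation*}
\Sha\bigl(K_{1},\operatorname{R}_{K'/K_{1}}\SL_{1}(A')\bigr)
\end{equation*}
is infinite. Here $\operatorname{R}_{K'/K_{1}}$ is the Weil restriction.
\end{cor}
\begin{proof}
By Shapiro's lemma, the displayed set equals $\Sha(K',\SL_{1}(A'))$.
If $k$ is real closed, we may therefore replace $k$ and $K_{1}$ by $k(\sqrt{-1})$ and $K_{1}(\sqrt{-1})$. So we assume that $k$ is algebraically closed.

The field $K_{1}$ is the function field of an integral hypersurface of some degree $d$ in $\mathbb{P}^{4}_{k}$.
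Projection from a point outside it has degree $d$. If $d\geq 2$, projection from a smooth point of it has degree $d-1$.
Hence $K_{1}$ is an extension of degree prime to $\ell$ of the rational function field $K_{0}$ in three variables over $k$.

Take $K$ and $A$ as in Theorem \ref{main} with $n=\ell$.
A separating transcendence basis makes $K$ a finite separable extension of $K_{0}$.
Then $K\otimes_{K_{0}}K_{1}$ is a product of finite separable extensions of $K_{1}$, and its dimension over $K$ is prime to $\ell$.
Let $K'$ be a factor with $[K':K]$ prime to $\ell$, and put $A'=A\otimes_{K}K'$. This is again a division algebra.
The map
\begin{equation*}
K^{\times}/\Nrd(A^{\times})\to K'^{\times}/\Nrd(A'^{\times})
\end{equation*}
is injective. Indeed, its source is killed by $\ell$, and $N_{K'/K}$ sends $\Nrd(A'^{\times})$ into $\Nrd(A^{\times})$.
Every valuation in $V(K')$ restricts to a valuation in $V(K)$.
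So this map embeds $\Sha(K,\SL_{1}(A))$ into $\Sha(K',\SL_{1}(A'))$.
\end{proof}

\begin{cor}\upshape\label{typeC}
Let $K$ and $A$ be as in Theorem \ref{main} with $n=2$, and let $m\geq 1$.
Let $G$ be the unitary group of the hermitian form $\langle 1,\ldots,1\rangle$ of rank $m$ over the quaternion algebra $A$ with its canonical involution.
Then $G$ is simply connected of type $C_{m}$, and $\Sha(K,G)$ is infinite.
\end{cor}
\begin{proof}
The adjoint involution is symplectic, which gives the first assertion.
The set $\HO^{1}(K,G)$ classifies the non-degenerate hermitian forms of rank $m$ over $A$ (cf. \cite[\S 29.D]{KMRT}).
Over any extension of $K$, the forms $\langle f\rangle$ and $\langle f'\rangle$ are isometric if and only if $f/f'$ is a reduced norm.
So the forms $\langle f_{i},1,\ldots,1\rangle$ define elements of $\Sha(K,G)$.
By Witt's cancellation theorem and Theorem \ref{main}, infinitely many of them are distinct.
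\end{proof}

\begin{rem}\upshape\label{limits}
The proof of Theorem \ref{criterion} shows that no open subgroup of the Galois group of $F$ fixes all the classes of the $\varphi_{i}$.
So our functions $f_{i}$ are not all defined over one finitely generated field, and they give no counterexample to the arithmetic form of the Properness Conjecture.
The argument needs non-trivial valuations of $k$, so it does not apply to $k=\overline{\mathbb{F}}_{p}$.
Finally, the first case in the proof of Proposition \ref{local} uses that the transcendence degree is $3$. We make no claim in higher transcendence degree.
\end{rem}

\end{document}
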